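\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\EE{{\mathcal{E}}}
\def\FF{{\mathcal{F}}}
\def\CC{{\mathcal{C}}}
\def\RR{{\mathbb{R}}}
\def\HH{{\mathbb{H}}}
\def\rk{{\mathbf{r}}}
\def\hn{{\widehat{\nabla}}}

\begin{document}

\title[Regular Dirichlet extensions in arbitrary dimension]{Regular Dirichlet extensions of Brownian motion in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li and Ying described the regular Dirichlet extensions of one-dimensional Brownian motion by countably many intervals carrying scale functions. We characterize the regular Dirichlet extensions of Brownian motion on $\RR^d$ for every $d$. They are exactly the forms generated by a measure on rectifiable curves, each carrying a singular scale function with values in a Hilbert space. No closability assumption is needed. Every extension has at most countably many irreducible components, and its energy is the Dirichlet integral of the approximate gradient plus a term carried by a Lebesgue null set. We also determine how many components the scale functions must have. One is always enough for $d\le 2$. For $d\geq 3$ every number, including infinity, is required by some irreducible extension. Consequently the martingale dimension of an extension equals $d$ if $d\le 2$, and can be any of $d,d+1,\dots,\infty$ if $d\geq 3$.
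\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{SEC1}

Regular Dirichlet extensions were introduced by Li and Ying \cite{LY16} as the counterpart of the regular Dirichlet subspaces of Fang, Fukushima and Ying \cite{FFY05}. Let $\mathbf{D}(f,g)=\int_{\RR^d}\nabla f\cdot\nabla g\,dx$. A regular Dirichlet form $(\EE,\FF)$ on $L^2(\RR^d)$ is a \emph{regular Dirichlet extension} of Brownian motion, or an \emph{extension} for short, if
\[
H^1(\RR^d)\subset\FF,\qquad \EE(f,g)=\tfrac12\mathbf{D}(f,g),\quad f,g\in H^1(\RR^d).
\]
Three problems are posed in \cite{LY16}:
\begin{itemize}
\item[\textbf{(Q.1)}] the existence of proper extensions;
\item[\textbf{(Q.2)}] the characterization of all extensions;
\item[\textbf{(Q.3)}] the description of their structure.
\end{itemize}

The main theorem of \cite{LY16} solves \textbf{(Q.2)} for $d=1$. An extension is given by at most countably many disjoint intervals $I_n$ covering almost all of $\RR$, and by scale functions $\mathtt{t}_n(x)=x+c_n(x)$ on them. Here $c_n$ is continuous, non-decreasing and singular, and $\mathtt t_n$ is infinite precisely at the endpoints not belonging to $I_n$. The energy is
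\begin{equation}\label{EQ1}
\EE(f,f)=\frac12\sum_n\int_{I_n}\Big(\frac{df}{d\mathtt{t}_n}\Big)^2d\mathtt{t}_n .
\end{equation}
This was later carried over to all symmetric diffusions on an interval by Li and Ying \cite{LY17} and by Li, Sun and Ying \cite{LSY}. These works depend on the classical theory of linear diffusions. For $d\geq2$, products of one-dimensional forms answer \textbf{(Q.1)} (compare \cite{LY15} for subspaces), but we know of no earlier answer to \textbf{(Q.2)}. The next example shows that new phenomena occur.

\begin{example}\label{EX1}
Let $d\geq2$, and let $K$ be the product of the standard Cantor set with $[0,1]^{d-1}$. Consider $\frac12\int_{K^c}|\nabla f|^2dx$ on $\{f\in C_c(\RR^d): f|_{K^c}\in H^1(K^c)\}$. This is a restriction of the Neumann form of $K^c$, so it is closable, and its closure is an extension. It is irreducible because $K^c$ is connected. It is proper because the Cantor function of $x_1$ belongs locally to its domain. Yet all its energy measures are absolutely continuous. By \eqref{EQ1}, no proper irreducible extension on the line has this property.
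\end{example}

We solve \textbf{(Q.2)} in every dimension. What survives from \eqref{EQ1} is the scale function \emph{along a curve}. The intervals $I_n$ are replaced by a measure on rectifiable curves $\gamma$, and $c_n$ by a continuous singular function $c$ of the arc length of $\gamma$. A function of finite energy satisfies $d(f\circ\gamma)=\xi\cdot d\gamma+\zeta\cdot dc$, and
\[
\EE(f,f)=\frac12\int|\xi|^2dx+\frac12\int|\zeta|^2d\lambda
\]
for a singular measure $\lambda$. Theorem~\ref{THM1} says that all such data, subject to an integrability condition and a spanning condition, generate an extension, and that every extension is obtained in this way.

In this representation $c$ is vector valued, and one would like to take it real valued as on the line. Theorem~\ref{THM2} decides when this is possible. It always is in the plane. For $d\geq3$, no bound on the number of components exists.

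Several of our tools are borrowed. Differentiation along almost every curve of a measure on curves is the method of test plans \cite{AGS14, ADS15}. We obtain the curves from the superposition principle of Ambrosio and Trevisan \cite{AT14}. The flows to which we apply it come from the domain of the generator, like the currents in the proof of the energy image density conjecture by Eriksson-Bique and Murugan \cite{EM25}. Further sources are named where they are used.

In \S\ref{SEC2} we identify the absolutely continuous part of the energy and define the rank of an extension. The main results are stated in \S\ref{SEC3}, where the representation is proved. The last two sections concern \textbf{(Q.3)}. In \S\ref{SEC4} we study invariant sets and prove that the rank is at most one for $d\le2$. In \S\ref{SEC5} we construct extensions of arbitrary rank for $d\geq3$.

\subsubsection*{Notations and terminologies}
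Lebesgue measure is written $m$, $dx$ or $|\cdot|$, and `singular' refers to it. We put $\HH_r:=\RR^r$ for $0\le r<\infty$ and $\HH_\infty:=\ell^2$. The standard Cantor function, extended by $0$ on $(-\infty,0]$ and by $1$ on $[1,\infty)$, is denoted by $\kappa$. Functions in a regular Dirichlet space are taken quasi-continuous. For Dirichlet forms we follow \cite{CF12, FOT11}.

\section{Basic properties of regular Dirichlet extensions}\label{SEC2}

Fix an extension $(\EE,\FF)$ with generator $L$ and resolvent $G_\alpha$, and put $\CC:=\FF\cap C_c(\RR^d)$. A regular Dirichlet form has the same jumping and killing measures as its regular subspaces \cite[Theorem~2.1]{LY15}, so $\EE$ is strongly local. Its energy measures $\Gamma(f,g)$, with $\Gamma(f):=\Gamma(f,f)$, are normalized by
\begin{equation}\label{EQ21}
\int\phi\,d\Gamma(f)=2\EE(f\phi,f)-\EE(f^2,\phi),\quad f,\phi\in\CC .
\end{equation}
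Thus $\Gamma(f)$ has mass $2\EE(f,f)$, and $\Gamma(\phi)=|\nabla\phi|^2m$ for $\phi\in C_c^1(\RR^d)$. We use freely the Cauchy--Schwarz inequality and the Leibniz and chain rules for $\Gamma$ \cite[\S3.2]{FOT11}. We also use the following consequence of \cite[Theorem~4.3.8]{CF12}:
\begin{equation}\label{EQ22}
\Gamma(f)(\{f=a\})=0,\quad f\in\FF,\ a\in\RR .
\end{equation}

\begin{lemma}\label{LM21}
For $f\in\FF$ there is a unique $\nabla f\in L^2(m;\RR^d)$ such that $\Gamma(f,\phi)=(\nabla f\cdot\nabla\phi)\,m$ for all $\phi\in C^1_c(\RR^d)$. The form
\[
\Gamma^s(f,g):=\Gamma(f,g)-(\nabla f\cdot\nabla g)\,m
\]
satisfies $\Gamma^s(f)\geq0$. If $f$ is the sum of a constant and a bounded element of $\FF$, then
\begin{equation}\label{EQ23}
\int\phi\,d\Gamma(f,g)=-\int f\,(2\phi Lg+\nabla\phi\cdot\nabla g)\,dx,\quad g\in D(L),\ \phi\in C_c^1(\RR^d).
\end{equation}
\end{lemma}
\begin{proof}
Given a ball, take $\chi_i\in C_c^\infty$ equal to $x_i$ near its closure. By Cauchy--Schwarz, $\Gamma(f,\chi_i)\ll m$. On the ball its density does not depend on the choice of $\chi_i$, and we take it as the $i$-th component of $\nabla f$. The chain rule gives the first formula. Since $\Gamma(f-\sum p_i\chi_i)\geq0$, the absolutely continuous part of $\Gamma(f)$ has density at least $2p\cdot\nabla f-|p|^2$ for all $p\in\mathbb Q^d$, hence at least $|\nabla f|^2$. Finally, \eqref{EQ23} is the Leibniz rule applied to $\Gamma(f\phi,g)(\RR^d)=-2\int f\phi Lg\,dx$.
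\end{proof}

By Example~\ref{EX1}, $\nabla f$ need not be a distributional gradient, and the Poincar\'e inequality on balls may fail. However, a pointwise inequality of Haj\l asz type \cite{H96} holds on pieces that do not depend on $f$. The proof treats \eqref{EQ23} as a perturbation of ordinary integration by parts, in the spirit of \cite{DR16}. Put
\[
M_f(x):=\sup_{0<\rho\le1}\Big(\frac{\Gamma(f)(B(x,\rho))}{|B(x,\rho)|}\Big)^{1/2}.
\]
This function is finite $m$-a.e.

\begin{proposition}\label{PRO22}
There are a constant $C=C(d)$ and countably many bounded Borel sets $P_l$ of positive measure, covering almost all of $\RR^d$, such that
\[
|f(x)-f(y)|\le C|x-y|\,(M_f(x)+M_f(y))
\]
for every $f\in\FF$, every $l$, and all Lebesgue points $x,y\in P_l$ of $f$.
\end{proposition}
\begin{proof}
Let $\epsilon=\epsilon(d)\in(0,1)$ be chosen below. Fix $R>0$, and take $\chi_i\in C_c^\infty$ equal to $x_i$ on $B(0,R+2)$. Put $g_i:=\alpha G_\alpha\chi_i$ and $\omega:=\sum_i\Gamma(g_i-\chi_i)$. Then $Lg_i=\alpha(g_i-\chi_i)$ is bounded, and $\omega(\RR^d)\to0$ as $\alpha\to\infty$. Let
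\[
K:=\{x\in B(0,R):\omega(B(x,\rho))\le\epsilon^2|B(x,\rho)|\text{ for all }\rho\le1\}.
\]
By the maximal inequality, $|B(0,R)\setminus K|\to0$ as $\alpha\to\infty$. It therefore suffices to prove the estimate for $x,y\in K$ closer than a distance independent of $f$.

Let $B=B(x,\rho)$ with $x\in K$ and $\rho\le1$. Then
\[
\|\nabla g_i-e_i\|_{L^2(B)}\le\epsilon|B|^{1/2},\qquad \Gamma(g_i)(B)\le4|B|.
\]
Let $B',B''\subset B$ be balls of radius at least $\rho/2$, and suppose that $a<b$ are medians of $f$ on $B'$ and $B''$. The sets $A'=B'\cap\{f\le a\}$ and $A''=B''\cap\{f\geq b\}$ have measure at least $2^{-d-1}|B|$. Put $\psi:=1_{A''}/|A''|-1_{A'}/|A'|$. As $\psi$ has mean zero, Bogovski\u\i's theorem \cite[\S III.3]{G11} gives $v\in W_0^{1,2d}(B;\RR^d)$ with $\operatorname{div}v=\psi$ and $\|\nabla v\|_{2d}\le C\|\psi\|_{2d}$. (For $d=1$ take a primitive.) By the H\"older and Morrey inequalities,
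\[
\|\nabla v\|_2\le C|B|^{-1/2},\qquad\|v\|_\infty\le C\rho|B|^{-1}.
\]
Let $w:=(f\vee a)\wedge b-a$, so that $0\le w\le b-a$ and $\Gamma(w)\le\Gamma(f)$. By approximation, \eqref{EQ23} holds with $\phi=v_i$. Hence
\begin{align*}
b-a&=\int w\operatorname{div}v\,dx\\
&=\sum_i\Big(\int w\nabla v_i\cdot(e_i-\nabla g_i)\,dx-2\int wv_iLg_i\,dx-\int v_i\,d\Gamma(w,g_i)\Big)\\
&\le C\big(\epsilon+\rho\max_i\|Lg_i\|_\infty\big)(b-a)+C\rho M_f(x).
\end{align*}
Choose $\epsilon$ with $C\epsilon\le1/4$, and then $\rho_0\le1$ with $C\rho_0\max_i\|Lg_i\|_\infty\le1/4$. For $\rho\le\rho_0$ we obtain $b-a\le2C\rho M_f(x)$.

Sum this bound over the radii $2^{-k}\rho$. At a Lebesgue point $x\in K$, it follows that $f(x)$ is within $4C\rho M_f(x)$ of every median of $f$ on $B(x,\rho)$. If $y\in K$ is another Lebesgue point and $\rho=|x-y|\le\rho_0/2$, we conclude by comparing the medians on $B(y,\rho)\subset B(x,2\rho)$.
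\end{proof}

\begin{theorem}\label{THM23}
Every $f\in\FF$ is approximately differentiable $m$-a.e., with approximate gradient $\nabla f$, and the measure $\Gamma^s(f)$ is singular.
\end{theorem}
\begin{proof}
By Proposition~\ref{PRO22}, almost all of $\RR^d$ is covered by countably many sets on which $f$ is Lipschitz. A Lipschitz function agrees with a $C^1$ function outside a set of arbitrarily small measure. So there are $\phi_j\in C_c^1$ such that the sets $\{f=\phi_j\}$ cover almost all of $\RR^d$. On $\{f=\phi_j\}$ the measure $\Gamma(f-\phi_j)$ vanishes by \eqref{EQ22}. Hence $\nabla f=\nabla\phi_j$ and $\Gamma(f)=|\nabla\phi_j|^2m$ there.
\end{proof}

The singularity of $\Gamma^s(f)$ can also be deduced from the main theorem of \cite{EM25}, applied to the map $x\mapsto(x,f(x))$.

Choose a sequence $\{f_i\}$ dense in $\CC$ for the norm $\|\cdot\|_{\EE_1}+\|\cdot\|_\infty$, and $a_i>0$ such that
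\begin{equation}\label{EQ24}
\lambda:=\sum_ia_i\Gamma^s(f_i)
\end{equation}
is finite. This measure is carried by a Borel set $N$ with $|N|=0$. It has no atoms by \eqref{EQ22}, and $\Gamma^s(f)\ll\lambda$ for all $f\in\FF$.

\begin{definition}
The \emph{rank} $\rk=\rk(\EE)\in\{0,1,\dots,\infty\}$ is the $\lambda$-essential supremum of the rank of the matrix $(d\Gamma^s(f_i,f_j)/d\lambda)_{i,j\geq1}$. It is $0$ if $\lambda=0$.
\end{definition}

This is Hino's index \cite{H10}, restricted to the singular part of the energy. Since $\Gamma^s$ is continuous on $\FF\times\FF$ in total variation, any other dense subset of $\FF$ and any other $\sigma$-finite dominating measure give the same value.

The Gram--Schmidt procedure, applied pointwise, gives Borel maps $\partial f_i:\RR^d\to\HH_\rk$ whose Gram matrix is the matrix above. By continuity we obtain a linear map $\partial:\FF\to L^2(\lambda;\HH_\rk)$ with $\Gamma^s(f,g)=(\partial f\cdot\partial g)\lambda$. Set
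\[
\nu:=m+\lambda,\qquad\hn f:=(1_{N^c}\nabla f,\,1_N\partial f)\in L^2(\nu;\RR^d\times\HH_\rk).
\]
Then $\Gamma(f,g)=(\hn f\cdot\hn g)\nu$. Moreover $\hn F(u_1,\dots,u_k)=\sum_i\partial_iF(u)\hn u_i$ for $u_i\in\CC$ and $F\in C^1$ with $F(0)=0$. Indeed, the squared norm of the difference vanishes by the chain rule for $\Gamma$.

\section{Representation of regular Dirichlet extensions}\label{SEC3}

\subsection{Main results}

A \emph{scaled curve} of rank $r$ is a pair of Lipschitz maps $\gamma:[0,1]\to\RR^d$ and $c:[0,1]\to\HH_r$ such that $c$ is constant on every interval on which $\gamma$ is constant. Thus $c$ is a continuous function of the arc length of $\gamma$.

\begin{definition}
A \emph{scale system} of rank $r$ consists of a $\sigma$-finite singular Borel measure $\lambda$ on $\RR^d$ and a finite Borel measure $\Pi$ on $C([0,1];\RR^d\times\HH_r)$, carried by scaled curves, with the following properties.
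\begin{itemize}
\item[(S1)] There is $C<\infty$ such that, for every Borel function $\phi\geq0$,
\[
\iint\phi(\gamma_t)|\dot\gamma_t|\,dt\,d\Pi\le C\|\phi\|_{L^2(m)},\quad
\iint\phi(\gamma_t)|\dot c_t|\,dt\,d\Pi\le C\|\phi\|_{L^2(\lambda)} .
\]
\item[(S2)] If a Borel vector field $\xi$ satisfies $\xi(\gamma_t)\cdot\dot\gamma_t=0$ $\Pi\otimes dt$-a.e., then $\xi=0$ $m$-a.e.
\end{itemize}
\end{definition}

Apply (S1) to a Lebesgue null set carrying $\lambda$ and to its complement. This gives
\begin{equation}\label{EQ31}
|\dot\gamma_t|\,|\dot c_t|=0\qquad\Pi\otimes dt\text{-a.e.},
\end{equation}
so $c$ is a singular function of arc length.

We call $(\xi,\zeta)\in\mathcal H:=L^2(m;\RR^d)\oplus L^2(\lambda;\HH_r)$ a \emph{derivative} of $f\in C_c(\RR^d)$ if, for $\Pi$-a.e.\ $(\gamma,c)$,
\begin{equation}\label{EQ32}
f(\gamma_t)-f(\gamma_0)=\int_0^t\big(\xi(\gamma_s)\cdot\dot\gamma_s+\zeta(\gamma_s)\cdot\dot c_s\big)ds,\quad0\le t\le1 .
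\end{equation}
By (S1) this does not depend on the Borel versions of $\xi$ and $\zeta$, and the derivatives of $f$ form a closed affine subspace of $\mathcal H$. Let $\CC(\lambda,\Pi)$ be the set of $f\in C_c(\RR^d)$ which have a derivative. For such $f$, let $(\xi_f,\zeta_f)$ be the derivative of least norm, and define
\begin{equation}\label{EQ33}
\EE^{\lambda,\Pi}(f,g):=\frac12\int\xi_f\cdot\xi_g\,dx+\frac12\int\zeta_f\cdot\zeta_g\,d\lambda,\quad f,g\in\CC(\lambda,\Pi).
\end{equation}

\begin{theorem}\label{THM1}
Let $d\geq1$. For every scale system the form \eqref{EQ33} is closable on $L^2(\RR^d)$. A form $(\EE,\FF)$ is a regular Dirichlet extension of $(\frac12\mathbf D,H^1(\RR^d))$ if and only if it is the closure of \eqref{EQ33} for some scale system.

In every such representation, $\xi_f$ is the approximate gradient of $f$ and $\Gamma^s(f)=|\zeta_f|^2\lambda$. The least rank of a representing system is $\rk(\EE)$, and a system of this rank can be chosen with $\CC(\lambda,\Pi)=\FF\cap C_c(\RR^d)$.
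\end{theorem}

\begin{theorem}\label{THM2}
\begin{itemize}
\item[(1)] If $d\le2$, every extension has rank $0$ or $1$. Hence it is represented by real-valued scale functions.
\item[(2)] If $d\geq3$, every $r\in\{0,1,\dots,\infty\}$ is the rank of an irreducible extension.
\end{itemize}
\end{theorem}

By \cite[Theorem~3.4]{H10}, the martingale dimension of the associated diffusion is the $\nu$-essential supremum of the rank of $(d\Gamma(f_i,f_j)/d\nu)_{i,j}$. By Theorem~\ref{THM23} this equals $\max\{d,\rk\}$, which gives the following.

\begin{corollary}
The martingale dimension of an extension is $d$ if $d\le2$. If $d\geq3$, its possible values are exactly $d,d+1,\dots,\infty$, and all of them occur for irreducible extensions.
\end{corollary}

\begin{remark}
\begin{itemize}
\item[(1)] Suppose that a core consists of $C^1$ functions of $k$ fixed continuous functions lying locally in $\FF$. Then $\rk\le k$ by the chain rule. So for $d\geq3$ an irreducible extension need not be generated by finitely many global scale functions.
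\item[(2)] Unlike the intervals and scale functions of \cite{LY16}, the measure $\Pi$ is not unique. Brownian motion itself is represented by segments in any $d$ independent directions. We do not claim a normal form for $\Pi$.
\end{itemize}
\end{remark}

\subsection{Proof of Theorem~\ref{THM1}}

Until the end of \S\ref{SEC322}, $(\EE,\FF)$ is an extension, $\lambda$ is given by \eqref{EQ24}, and we use the notation of \S\ref{SEC2}.

\subsubsection{Flows and their trajectories}\label{SEC321}

We need the following superposition principle.

\begin{theorem}[Theorem~7.1, \cite{AT14}]\label{THMAT}
Let $(\mu_t)_{0\le t\le1}$ be a weakly continuous family of probability measures on $\RR^{\mathbb N}$. Let $b^i_t(y)$ be Borel functions with $\int_0^1\int|b_t^i|\,d\mu_t\,dt<\infty$ for each $i$. Suppose that
\[
\frac d{dt}\int F\,d\mu_t=\sum_i\int b^i_t\,\partial_iF\,d\mu_t
\]
for all $C^1_b$ functions $F$ of finitely many coordinates. Then there is a probability measure on $C([0,1];\RR^{\mathbb N})$ with marginals $\mu_t$, carried by paths whose coordinates are absolutely continuous and satisfy $\dot y^i_t=b^i_t(y_t)$ for a.e.\ $t$.
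\end{theorem}

Let $\{g_k\}$ be dense in $D(L)$ for the graph norm; it is then dense in $\FF$. Let $\phi_l\in C_c^\infty$ satisfy $1_{B(0,l)}\le\phi_l\le1$. We consider the countably many pairs
\[
V=\phi_l\hn g_k,\qquad h=-2\phi_lLg_k-\nabla\phi_l\cdot\nabla g_k ,
\]
and call $V$ a \emph{flow}. Both $V$ and $h$ have compact support. By \eqref{EQ23},
\begin{equation}\label{EQ34}
\int h\,dx=0,\qquad\int fh\,dx=\int\hn f\cdot V\,d\nu,\quad f\in\CC .
\end{equation}
With the convention $0/0=0$, put
\[
\mu_t:=|V|\nu+\big((1-t)h^-+th^+\big)m,\qquad W_t:=\frac{V}{d\mu_t/d\nu}.
\]
The measures $\mu_t$ have the same finite mass, $|W_t|\le1$, and $W_t\mu_t=V\nu$.

\begin{lemma}\label{LM36}
For each flow $V$ there is a finite measure $\Pi_V$ on scaled curves of rank $\rk$ such that:
\begin{itemize}
\item[(1)] the image of $\Pi_V$ under $\gamma_t$ is $\mu_t$, and $(\dot\gamma_t,\dot c_t)=W_t(\gamma_t)$ a.e.;
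\item[(2)] for each $f\in\CC$, \eqref{EQ32} holds $\Pi_V$-a.e.\ with $(\xi,\zeta)=(\nabla f,\partial f)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $V=0$, then $h=0$ and we take $\Pi_V=0$. Otherwise consider the continuous injection $\Phi(x):=(x,f_1(x),f_2(x),\dots)$ into $\RR^{\mathbb N}$. Apply \eqref{EQ34} and the chain rule to $F\circ\Phi$, multiplied by a smooth cutoff equal to $1$ near $\operatorname{supp}\phi_l$. This shows that the normalized measures $\Phi_*\mu_t$ satisfy the assumptions of Theorem~\ref{THMAT}. The components of $b_t\circ\Phi$ are the $\RR^d$-part of $W_t$, followed by the functions $\hn f_i\cdot W_t$.

Almost every resulting path stays in the compact set $\Phi(\operatorname{supp}\phi_l)$, so it equals $\Phi\circ\gamma$ for a continuous curve $\gamma$. Define $c_t$ as the integral over $[0,t]$ of the $\HH_\rk$-part of $W_s(\gamma_s)$, and undo the normalization. This gives (1), and also (2) for each $f_i$. By (1),
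\begin{equation}\label{EQ35}
\iint\Theta\big(\gamma_t,(\dot\gamma_t,\dot c_t)\big)\,dt\,d\Pi_V=\int\Theta(x,V(x))\,d\nu
\end{equation}
whenever $\Theta\geq0$ is Borel and positively homogeneous of degree one in its second argument. For general $f\in\CC$, approximate by the $f_i$ uniformly and in $\FF$. Then (2) follows from \eqref{EQ35} with $\Theta(x,v)=|\hn(f-f_i)(x)\cdot v|$.

It remains to see that almost every $(\gamma,c)$ is a scaled curve. Both maps are $1$-Lipschitz. For $\nu$-a.e.\ $x$, the vector $V(x)$ lies in the closed span of the $\hn f_i(x)$, and almost every $\gamma$ spends no time in the exceptional set. On an interval where $\gamma$ is constant, $\hn f_i(\gamma_t)\cdot W_t(\gamma_t)=0$ a.e.\ for all $i$. Hence $W_t(\gamma_t)=0$ a.e.\ there, and $c$ is constant there too.
\end{proof}

\subsubsection{Proof of necessity}\label{SEC322}

By \eqref{EQ35}, $\Pi_V$ satisfies (S1) with constant $\|V\|_{L^2(\nu)}$. So $\Pi:=\sum_Va_V\Pi_V$ is finite and satisfies (S1), provided that the weights $a_V>0$ are small enough. If $\xi$ is as in (S2), then \eqref{EQ35} gives $\xi\cdot\nabla g_k=0$ $m$-a.e.\ for all $k$. By density, $\xi\cdot\nabla\phi=0$ a.e.\ for all $\phi\in C_c^\infty$, so $\xi=0$. Thus $(\lambda,\Pi)$ is a scale system of rank $\rk$. By Lemma~\ref{LM36}~(2), $\CC\subset\CC(\lambda,\Pi)$ and $\EE^{\lambda,\Pi}(f,f)\le\EE(f,f)$ on $\CC$.

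Conversely, let $f\in\CC(\lambda,\Pi)$ and $p:=(1_{N^c}\xi_f,1_N\zeta_f)$. Integrate \eqref{EQ32} at $t=1$ against $\Pi_V$. Since $\mu_1-\mu_0=hm$, we get $\int fh\,dx=\int p\cdot V\,d\nu$. Letting $l\to\infty$ and using the density of $\{g_k\}$, we obtain
\[
-2\int fLg\,dx=\int p\cdot\hn g\,d\nu,\quad g\in D(L).
\]
Take for $g$ the spectral projection $1_{[0,n]}(-L)f$. The left side is then $2\EE(g,g)$, and the right side is at most $\|p\|_{L^2(\nu)}(2\EE(g,g))^{1/2}$. Hence $\EE(g,g)\le\EE^{\lambda,\Pi}(f,f)$ for every $n$. By the spectral theorem, $f\in\FF$ and $\EE(f,f)\le\EE^{\lambda,\Pi}(f,f)$.

Therefore $\CC(\lambda,\Pi)=\CC$, and the two forms agree on this space. By regularity, $(\EE,\FF)$ is the closure of \eqref{EQ33}.

\subsubsection{Proof of sufficiency}

Let $(\lambda,\Pi)$ be any scale system of rank $r$, and let $\mathcal Z\subset\mathcal H$ be the space of derivatives of $0$. It consists of the pairs for which the integrand in \eqref{EQ32} vanishes a.e. Hence $\mathcal Z$ and $\mathcal Z^\perp$ are stable under multiplication by bounded Borel functions. Now $p_f:=(\xi_f,\zeta_f)$ is the unique derivative of $f$ in $\mathcal Z^\perp$. It follows that $\CC(\lambda,\Pi)$ is an algebra, that $f\mapsto p_f$ is linear, and that
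\begin{equation}\label{EQ36}
p_{fg}=fp_g+gp_f,\qquad p_{\varphi(f)}=\varphi'(f)p_f\quad(\varphi\in C^1(\RR),\ \varphi(0)=0).
\end{equation}
In particular \eqref{EQ33} is Markovian. By \eqref{EQ31} and (S2), every pair in $\mathcal Z$ has $\xi=0$. Thus $p_\phi=(\nabla\phi,0)$ for $\phi\in C_c^1$, and $\EE^{\lambda,\Pi}=\frac12\mathbf D$ on $C_c^1$.

To prove closability, suppose that $u_n\in\CC(\lambda,\Pi)$, $u_n\to0$ in $L^2(m)$ and $p_{u_n}\to p$ in $\mathcal H$. Then $p\in\mathcal Z^\perp$. Passing to a subsequence, we may assume that $\sum_n(\|u_n\|_2+\|p_{u_n}-p\|)<\infty$. Let $H(t)$ be the right side of \eqref{EQ32} for the pair $p$. By (S1), the following holds for $\Pi$-a.e.\ curve:
\[
u_n(\gamma_t)-u_n(\gamma_0)\to H(t)\ \text{ uniformly},\qquad u_n(\gamma_t)\to0\ \text{ for }|\dot\gamma_t|dt\text{-a.e. }t.
\]
So the continuous function $H$ is constant on the support of $|\dot\gamma_t|dt$. On each complementary interval $\gamma$ is constant, hence so are $c$ and $H$. Thus $H\equiv H(0)=0$. This means that $p\in\mathcal Z$, and so $p=0$.

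The closure is a Dirichlet form by \cite[Theorem~3.1.1]{FOT11}. It is regular and extends $(\frac12\mathbf D,H^1(\RR^d))$, because $C_c^\infty\subset\CC(\lambda,\Pi)\subset C_c$. By \eqref{EQ21} and \eqref{EQ36}, $\Gamma(f)=|\xi_f|^2m+|\zeta_f|^2\lambda$. Polarizing against $\phi\in C_c^1$ gives $\xi_f=\nabla f$, which is the approximate gradient by Theorem~\ref{THM23}. Hence $\Gamma^s(f)=|\zeta_f|^2\lambda$, and the closure has rank at most $r$. Theorem~\ref{THM1} is proved.

\subsection{Examples of scale systems}

\begin{example}
Let $d=1$, and let $I_n$ and $\mathtt t_n=x+c_n$ be as in \eqref{EQ1}. Put $\lambda:=\sum_ndc_n$. For a compact interval $J\subset I_n$, let $\gamma$ run through $J$ so that $\mathtt t_n(\gamma_t)$ is affine in $t$, and put $c:=c_n\circ\gamma$. Let $\Pi$ give small positive masses to countably many such curves, exhausting every $I_n$. Then \eqref{EQ32} says that $f$ is locally absolutely continuous with respect to each $\mathtt t_n$, and \eqref{EQ33} becomes \eqref{EQ1}.
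\end{example}

\begin{example}
For any $d$, let $\lambda:=d\kappa(x_1)\,dx_2\cdots dx_d$. Take unit segments parallel to the coordinate axes, with Gaussian starting points. Parametrize those parallel to $e_1$ affinely in $x_1+\kappa(x_1)$, and give them the scale $c=\kappa(x_1)$. Give the others the scale $c=0$. For $f=\kappa(x_1)\phi$ with $\phi\in C_c^\infty$ we find $\zeta_f=\phi$. So rank one occurs in every dimension.
\end{example}

\section{Structures of regular Dirichlet extensions: invariant sets and the planar rank}\label{SEC4}

\subsection{Invariant sets}

A Borel set $A$ is invariant if multiplication by $1_A$ commutes with the semigroup. In that case this multiplication is an $\EE_1$-orthogonal projection of $\FF$ \cite[Theorem~1.6.1]{FOT11}. The decomposition into invariant intervals in \cite{LY16} has the following analogue.

\begin{theorem}
For every extension, $\RR^d$ is the disjoint union of an $\EE$-polar set and at most countably many invariant sets of positive measure, on each of which the form is irreducible.
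\end{theorem}
\begin{proof}
Let $A$ be invariant, and let $\phi\in C_c^\infty$ equal $1$ on an open ball $B$. The quasi-continuous version of $1_A\phi$ takes only the values $0$ and $1$ q.e.\ on $B$. By \eqref{EQ22},
\begin{equation}\label{EQ41}
\Gamma(1_A\phi)(B)=0 .
\end{equation}
Taking $B$ large, we see from Proposition~\ref{PRO22} that $1_A$ is a.e.\ constant on every $P_l$.

The invariant sets form a $\sigma$-field. So, modulo null sets, there is a smallest invariant set $A_l$ containing $P_l$. If $A\subset A_l$ is invariant, then $A$ or $A_l\setminus A$ contains $P_l$ and therefore equals $A_l$. Thus the form is irreducible on $A_l$. After repetitions are removed, the $A_l$ are disjoint and cover almost all of $\RR^d$. Choose disjoint versions with quasi-continuous indicators. For $\phi\in C_c^\infty$, the orthogonal series $\sum_l1_{A_l}\phi$ converges to $\phi$ in $\FF$, hence q.e.\ along a subsequence. So the complement of $\bigcup_lA_l$ is polar.
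\end{proof}

\subsection{Proof of Theorem~\ref{THM2}~(1)}

The statement resembles Alberti's rank-one theorem \cite{A93}, but functions in $\FF$ need not have bounded variation. We show that rank two would force two independent random curves to cross inside a Lebesgue null set, which (S1) forbids. The reduction to countably many configurations is the device of Moore's triod theorem \cite{M28}. Related uses of planarity appear in \cite{DK16}, for independent families of curves in metric planes, and in \cite{DP26}, where intersections of two planar flows are counted.

\begin{lemma}\label{LM42}
Let $B$ be an open disc, and let $\gamma,\eta$ be paths lying in $B$ except for their endpoints. Suppose that the four endpoints are distinct points of $\partial B$, and that those of $\gamma$ separate those of $\eta$. Then the range of $(s,t)\mapsto\gamma_s-\eta_t$ contains a neighbourhood of $0$.
\end{lemma}
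\begin{proof}
Deform each path linearly into its chord. Throughout the deformation, the map has no zero on the boundary of the parameter rectangle. For the chords it is an invertible affine map with an interior zero. Hence the original map has degree $\pm1$ at all points near $0$.
\end{proof}

Suppose now that $d\le2$ and $\rk\geq2$.

\subsubsection{Two transversal flows}

There are $u_1,u_2\in\CC$ such that $\partial u_1$ and $\partial u_2$ are independent on a set of positive $\lambda$-measure. Approximating $u_1$ and $u_2$ by the $g_k$, we find flows $V_1,V_2$ such that the vectors
\[
w_j:=|V_j|^{-1}\big(\hn u_1\cdot V_j,\ \hn u_2\cdot V_j\big),\quad j=1,2,
\]
are defined and independent on a subset of $N$ of positive $\lambda$-measure. After composing $u=(u_1,u_2)$ with a linear map, we have $|w_j-e_j|<1/4$ for $j=1,2$ on a compact set $E\subset N$ with $\lambda(E)>0$.

Let $\Pi_j$ be the distribution of $\gamma$ under $\Pi_{V_j}$, and let $Q_j$ be the restriction of $\Pi_j\otimes ds$ to $\{(\gamma,s):\gamma_s\in E\}$. By Lemma~\ref{LM36}, the image of $Q_j$ under $(\gamma,s)\mapsto\gamma_s$ is $1_E|V_j|\lambda$. Also $(u\circ\gamma)'(s)=w_j(\gamma_s)$ for $Q_j$-a.e.\ $(\gamma,s)$. For such $(\gamma,s)$,
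\begin{equation}\label{EQ42}
|u(\gamma_{s'})-u(\gamma_s)-(s'-s)e_j|\le\tfrac14|s'-s|
\end{equation}
for all $s'$ near $s$. Disintegrate $Q_j$ into probability measures $Q_j^x$ according to the value $x=\gamma_s$, and put $Q:=\int_EQ_1^x\otimes Q_2^x\,\lambda(dx)$.

For $Q$-a.e.\ $((\gamma,s),(\eta,t))$ we have $\gamma_s=\eta_t=x$. Follow both curves forwards and backwards from $x$ until they leave a small ball containing $x$. If the ball is small enough, all four exits take place while \eqref{EQ42} is valid. The four exit points are distinct, because the corresponding increments of $u$ are nonzero and lie in disjoint cones around $\pm e_1$ and $\pm e_2$. This is impossible for $d=1$. From now on, $d=2$.

Take a rational disc $B$, four disjoint closed arcs $I_1^\pm,I_2^\pm\subset\partial B$ with rational angles, and rational times $q_1,q_2$. Let $S_j$ be the Borel set of pairs $(\gamma,s)$ with $\gamma_s\in E$ such that:
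\begin{itemize}
\item $s$ and $q_j$ lie in the same component $(\alpha,\beta)$ of $\gamma^{-1}(B)$;
\item $\gamma_\alpha\in I_j^-$ and $\gamma_\beta\in I_j^+$;
\item \eqref{EQ42} holds for all $s'\in[\alpha,\beta]$.
\end{itemize}
We have just seen that the countably many sets $S_1\times S_2$ cover $Q$-almost everything. Fix one of positive $Q$-measure. Let $\lambda_j$ be the image of $Q_j|_{S_j}$ under $(\gamma,s)\mapsto\gamma_s$. Then $\lambda_j=Q_j^x(S_j)1_E|V_j|\lambda$, and so
\[
\lambda':=\lambda_1\wedge\lambda_2\neq0 .
\]
By inner regularity we may replace $S_1,S_2$ by compact subsets and keep $\lambda'\neq0$.

\subsubsection{The arcs alternate}

We claim that the arcs $I_1^\pm$ separate the arcs $I_2^\pm$. If not, $I_1^+$ is opposite to $I_2^\varepsilon$ in the cyclic order, for some sign $\varepsilon$. Put $\ell:=u_1+\varepsilon u_2$. Since $\lambda'$ has no atoms, there are distinct points $x,y$, each in the image of both $S_1$ and $S_2$. Label them so that $\ell(y)\le\ell(x)$.

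The two curves through $x$ provide a path from $I_1^+$ to $I_2^\varepsilon$. On it $\ell>\ell(x)$ except at $x$, by \eqref{EQ42}. The two curves through $y$ provide a path from $I_1^-$ to $I_2^{-\varepsilon}$, on which $\ell<\ell(y)$ except at $y$. These paths are disjoint, contrary to Lemma~\ref{LM42}.

\subsubsection{Counting crossings}

Consider curves $\gamma,\eta$ whose sections $S_1^\gamma$ and $S_2^\eta$ are nonempty. Let $R$ be the product of their intervals $[\alpha,\beta]$, and put $\Psi(s,t):=u(\gamma_s)-u(\eta_t)$. By \eqref{EQ42},
\begin{equation}\label{EQ43}
|\Psi(z')-\Psi(z)|\geq\tfrac12|z'-z|,\quad z\in S_1^\gamma\times S_2^\eta,\ z'\in R .
\end{equation}
Let $\Omega$ be the compact set of pairs $(\gamma,\eta)$ for which $\Psi$ has a zero in $S_1^\gamma\times S_2^\eta$.

We first show that $(\Pi_1\otimes\Pi_2)(\Omega)>0$. Set
\[
A_\delta(\gamma,\eta):=\delta^{-2}\big|\{z\in S_1^\gamma\times S_2^\eta:|\Psi(z)|<\delta\}\big|,\quad0<\delta<1.
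\]
By \eqref{EQ43}, $A_\delta$ is bounded by an absolute constant. By compactness of the sections, $A_\delta\to0$ outside $\Omega$ as $\delta\to0$. On the other hand,
\[
\iint A_\delta\,d\Pi_1d\Pi_2\geq\delta^{-2}(\lambda'\otimes\lambda')\{(x,y):|u(x)-u(y)|<\delta\}.
\]
The right side is bounded away from $0$. To see this, cover $u(E)$ by $O(\delta^{-2})$ disjoint squares of diameter less than $\delta$ and apply Cauchy--Schwarz. Dominated convergence now shows that $\Omega$ has positive measure.

We next show that $\Omega$ is null. Let $O\supset E$ be open and let $(\gamma,\eta)\in\Omega$. By \eqref{EQ43}, $\Psi$ has exactly one zero $(s_0,t_0)$ in $R$, and $\gamma_{s_0}\in E$. So $\gamma_s-\eta_t$ can vanish in $R$ only at $(s_0,t_0)$. By compactness, it is bounded away from $0$ on $\{(s,t)\in R:\gamma_s\notin O\}$. Lemma~\ref{LM42} then shows that every small vector is of the form $\gamma_s-\eta_t$ with $\gamma_s\in O$. By the area formula, for all small $\delta$,
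\[
\pi\delta^2\le\int_0^1\!\!\int_0^11_O(\gamma_s)1_{\{|\gamma_s-\eta_t|<\delta\}}|\dot\gamma_s||\dot\eta_t|\,ds\,dt .
\]
Let $\rho_j:=1_{N^c}|V_j|\in L^2(m)$. Fatou's lemma and \eqref{EQ35} give
\[
(\Pi_1\otimes\Pi_2)(\Omega)\le\liminf_{\delta\to0}\int_O\frac{\rho_1(x)}{\pi\delta^2}\int_{B(x,\delta)}\rho_2(y)\,dy\,dx\le\|\rho_1\|_{L^2(O)}\|\rho_2\|_2 .
\]
Since $|E|=0$, the right side can be made arbitrarily small. This contradiction proves Theorem~\ref{THM2}~(1).

\section{Structures of regular Dirichlet extensions: arbitrary rank}\label{SEC5}

We now prove Theorem~\ref{THM2}~(2). The idea is to cut a cube $[0,1]^n$ along all dyadic hyperplanes and to place the resulting Cantor set in $\RR^d$. The two sides of each cut are then reconnected by thin tubes. For $d\geq3$ there is room to keep the tubes apart, as in the thick embeddings of graphs of Kolmogorov and Barzdin \cite{KB67}.

Fix $d\geq3$ and an integer $q\geq d+1$, and put
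\[
n:=(d-1)q,\qquad\theta:=2^{-q-1},\qquad j_k:=\lceil2\log_2(k+2)\rceil\quad(k\geq0).
\]
Constants may depend on $d$ and $q$, but not on $k$.

\subsection{A forest of tubes}

Let $\mathcal Q_k$ be the family of closed dyadic subcubes of $[0,1]^n$ of side $2^{-k}$. To $Q\in\mathcal Q_k$ we attach a closed cube $S_Q\subset\RR^{d-1}$ of side $\theta^k$, starting from $[0,1]^{d-1}$. Given $S_Q$, divide it into $2^{q(d-1)}=2^n$ equal cubes. Shrink each by the factor $1/2$ about its centre, and assign them to the $2^n$ children of $Q$. Distinct cubes $S_Q$ of level $k$ are at distance at least $\theta^k$. Let
\[
Z:=\bigcap_k\bigcup_{Q\in\mathcal Q_k}S_Q\times\{0\}\subset\RR^d .
\]
Let $\lambda_0$ be the probability measure on $Z$ which gives mass $2^{-kn}$ to $S_Q\times\{0\}$ for every $Q\in\mathcal Q_k$. The open set $G:=\RR^d\setminus Z$ is connected.

Tile the boundary of $Q\in\mathcal Q_k$ by $(n-1)$-dimensional dyadic cubes $P$ of side $2^{-k-j_k}$. Each pair $a=(Q,P)$ is a \emph{node of level $k$ owned by $Q$}. Its \emph{label} $y_a\in\RR^n$ is the centre of $P$. Its \emph{weight} $w_a\in\RR^n$ is the $(n-1)$-volume of $P$ times the outer unit normal of $Q$.

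Let $b=(Q',P')$ be such a node, where $Q'$ is a child of $Q\in\mathcal Q_k$. If $P'\subset\partial Q$, the \emph{parent} of $b$ is the node $(Q,P)$ with $P\supset P'$. Otherwise $P'$ is shared by two children of $Q$. The two corresponding nodes then receive a new common parent, called a \emph{root}. The root is a node of level $k$ owned by $Q$. It has weight $0$, its label is the centre of $P'$, and it has no parent.

A cube of level $k$ owns at most $C(k+2)^{2n}$ nodes. Write $b\prec a$ if $a$ is the parent of $b$, and $b\prec Q$ if this parent is owned by $Q$. For $a$ and $Q$ of level $k$,
\begin{equation}\label{EQ51}
w_a=\sum_{b\prec a}w_b,\qquad\sum_{b\prec Q}|w_b|\le C2^{-k(n-1)},\qquad\max_{b\prec a}|y_b-y_a|\le\frac{C2^{-k}}{(k+2)^2}.
\end{equation}

Suppose that each node $a$ has been given a position $p_a\in S_Q$, where $Q$ is its owner. Put $\rho_k:=\epsilon\theta^k(k+2)^{-4n}$. For a node $a$ of level $k$, let $D_a:=\overline B(p_a,\rho_k)\times\{\theta^k\}$. For $b\prec a$, the \emph{tube} $T_b$ from $D_a$ to $D_b$ consists of the points
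\[
\sigma_b(s,z):=(1-s)(p_a+\rho_kz,\theta^k)+s(p_b+\rho_{k+1}z,\theta^{k+1}),
\]
where $0\le s\le1$, $z\in\RR^{d-1}$ and $|z|\le1$.

\begin{lemma}\label{LM51}
The positions and $\epsilon>0$ can be chosen so that the discs $D_a$ are disjoint, and so that two tubes of the same level meet only if they have the same parent, and then only at points with $s<1/2$.
\end{lemma}
\begin{proof}
Let $\eta_k:=\epsilon'\theta^k(k+2)^{-2n}$ with $\epsilon'$ small. Place the nodes of level $0$ at mutual distances at least $\eta_0$. Suppose that level $k$ has been placed, and fix $Q\in\mathcal Q_k$. We place the nodes $b$ owned by the children of $Q$ one at a time.

For each such node $b'$ placed earlier, we require $p_b$ to be at distance at least $\eta_{k+1}$ from a certain line through $p_{b'}$. If $b$ and $b'$ have distinct parents $a$ and $a'$, this line has direction $p_a-p_{a'}$. In all other cases its direction is arbitrary. Since $d-1\geq2$, each requirement excludes at most a fraction $C\eta_{k+1}/\theta^{k+1}$ of the available cube. So all requirements can be met if $\epsilon'$ is small, independently of $k$. In particular, the positions of level $k+1$ are $\eta_{k+1}$-separated.

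The axes of $T_b$ and $T_{b'}$ differ at parameter $s$ by
\[
\Delta(s)=(1-s)(p_a-p_{a'})+s(p_b-p_{b'}).
\]
If $a$ and $a'$ have different owners, then $|\Delta(s)|\geq\theta^k$. If $a=a'$, then $|\Delta(s)|\geq s\eta_{k+1}$. If $a\neq a'$ have the same owner, then
\[
|\Delta(s)|\geq\max\{s\eta_{k+1},\ \eta_k-Cs\theta^k\}\geq C^{-1}\theta^{-k}\eta_k\eta_{k+1}.
\]
The sections of these tubes have radius at most $\rho_k$, so a small $\epsilon$ suffices.
\end{proof}

Let $T:=Z\cup\bigcup_bT_b$, a compact set. We define $u:T\to[0,1]^n$ as follows. For $x\in Z$, let $u(x)$ be the common point of the cubes $Q$ with $x\in S_Q\times\{0\}$. On the tubes, let
\[
u(\sigma_b(s,z)):=y_a+\kappa(2s-1)(y_b-y_a),\quad b\prec a .
\]
This is consistent by Lemma~\ref{LM51}, and $u=y_a$ on $D_a$. The map $u$ is continuous. Indeed, the tubes are locally finite in $G$, and near a point of $Z\cap(S_Q\times\{0\})$ all values of $u$ lie in $Q$.

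Call a function on $G$ \emph{singular} if it is continuous and locally of bounded variation, and its derivative is a singular measure. By the chain rule \cite[Theorem~3.96]{AFP00}, a $C^1$ function of singular functions is singular.

\begin{lemma}
The map $u$ extends to a continuous map $u:\RR^d\to\RR^n$ which is singular on $G$ and supported in $B(0,3d)$.
\end{lemma}
\begin{proof}
For $x\in G$ let $\delta(x):=\operatorname{dist}(x,Z)$. We choose a ball $B_x=B(x,r_x)$ with $r_x\le1\wedge(\delta(x)/2)$, and a singular function $u_x$ which agrees with $u$ on $T\cap B_x$ and has oscillation at most $\delta(x)$ on $B_x$. If $x\in T$, this is possible because $u|_T$ is, near $x$, a Cantor-type function of the last coordinate alone. If $x\notin T$, take $B_x$ disjoint from $T$, and let $u_x$ be the constant value of $u$ at a point of $Z$ nearest to $x$.

Extract a subcover $\{B_{x_i}\}$ which is locally finite in $G$, and put $\psi_i(x):=\kappa(1-|x-x_i|/r_{x_i})$. The function $\sum_i\psi_iu_{x_i}/\sum_i\psi_i$ is singular on $G$ and agrees with $u$ on $T\cap G$. It tends to $u(z)$ at every $z\in Z$. Finally, multiply it by a radial Cantor-type cutoff which is supported in $B(0,3d)$ and equals $1$ on $B(0,2d)\supset T$.
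\end{proof}

\subsection{The basic inequality}

On $G$ write $Du=A|Du|$, where $A$ is an $n\times d$ matrix field of unit norm. Alberti's theorem \cite{A93} states that the polar of the singular part of the derivative of a $BV$ map has rank one. So $A$ has rank one $|Du|$-a.e.

Let $\lambda_b$ be the distribution of $\sigma_b(s,z)$ when $z$ is uniform in the unit ball and $s$, independently, has distribution function $\kappa(2s-1)$. If $b\prec a$ and $y_b\neq y_a$, then $\lambda_b\ll|Du|$ and
\begin{equation}\label{EQ52}
A=-\frac{y_b-y_a}{|y_b-y_a|}\otimes e_d\qquad\lambda_b\text{-a.e.}
\end{equation}
Choose a positive continuous $|Du|$-integrable function $\vartheta$ on $G$, and set
\[
\lambda_1:=\vartheta|Du|+\sum_a\sum_{b\prec a}|w_b|\,|y_b-y_a|\,\lambda_b .
\]
By \eqref{EQ51}, the nodes $a$ of level $k$ contribute mass at most $C(k+2)^{-2}$. So $\lambda_1$ is a finite singular measure on $G$, equivalent to $|Du|$.

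For $F\in C_c^1(\RR^d\times\RR^n)$ and $f(x)=F(x,u(x))$, put
\[
\nabla f:=\nabla_xF(x,u),\qquad\partial_0f:=A^{\mathsf T}\nabla_yF(x,u),\qquad\partial_jf:=\partial_{y_j}F(x,u)\quad(1\le j\le n).
\]
We regard these as elements of $L^2(m)$, $L^2(\lambda_1)$ and $L^2(\lambda_0)$ respectively. We shall see below that they depend only on $f$. The chain rule gives
\begin{equation}\label{EQ53}
Df=\nabla f\,m+\partial_0f\,|Du|\quad\text{on }G .
\end{equation}

\begin{lemma}\label{LM53}
If $F$ vanishes for $x_d=1$, then
\[
\Big|\int_Z\partial_jf\,d\lambda_0\Big|\le C\|\nabla f\|_{L^2(T)}+\int_T|\partial_0f|\,d\lambda_1,\quad1\le j\le n .
\]
\end{lemma}
\begin{proof}
Let $f_a$ be the average of $f$ over $D_a$. Let $\Sigma_k:=\sum_aw_af_a\in\RR^n$, the sum being over the nodes of level $k$. Then $\Sigma_0=0$.

For $Q\in\mathcal Q_k$ choose $z_Q\in Z\cap(S_Q\times\{0\})$. If $Q$ owns $a$, then $f_a=F(z_Q,y_a)+O(\theta^k)$. The total weight $\sum_a|w_a|$ of level $k$ is $2n2^k$, so these errors contribute $O((2\theta)^k)$ to $\Sigma_k$. Pairing opposite tiles of $\partial Q$, we find
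\[
\sum_{a\text{ owned by }Q}w_aF(z_Q,y_a)=2^{-kn}\big(\nabla_yF(z_Q,u(z_Q))+o(1)\big),
\]
uniformly in $Q$. Hence $\Sigma_k\to\int_Z\nabla_yF(x,u)\,d\lambda_0$. By the first relation in \eqref{EQ51}, $\Sigma_{k+1}-\Sigma_k$ is the sum of $w_b(f_b-f_a)$ over $a$ of level $k$ and $b\prec a$. It therefore suffices to bound $\sum_a\sum_{b\prec a}|w_b||f_b-f_a|$.

Let $a$ have level $k$ and $b\prec a$. Differentiate $f$ along the segment $s\mapsto\sigma_b(s,z)$ and average over $z$. The segments have length at most $C\theta^k$, and the Jacobian of $\sigma_b$ is at least $\theta^k\rho_{k+1}^{d-1}/2$. By Cauchy--Schwarz and \eqref{EQ52},
\[
|f_b-f_a|\le C\big(\theta^k\rho_{k+1}^{1-d}\big)^{1/2}\|\nabla f\|_{L^2(T_b)}+|y_b-y_a|\int|\partial_0f|\,d\lambda_b .
\]
After multiplication by $|w_b|$, the last terms sum to at most $\int_T|\partial_0f|\,d\lambda_1$. The sets $\bigcup_{b\prec Q}T_b$, for different dyadic cubes $Q$, overlap only in null sets. So, by \eqref{EQ51} and Cauchy--Schwarz, the first terms sum to at most
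\[
C\Big(\sum_k2^{kn}\,2^{-2k(n-1)}\,\theta^k\rho_{k+1}^{1-d}\Big)^{1/2}\|\nabla f\|_{L^2(T)} .
\]
Since $2^{2-n}\theta^{2-d}=2^{d-q}\le1/2$, the $k$-th term of the series is at most $C2^{-k}(k+3)^{4n(d-1)}$. The series converges, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{THM2}~(2)}

Brownian motion has rank $0$. Let $1\le r<\infty$, and choose $q$ so that $n\geq r$. For $f=F(x,u)$ as above, define
\begin{equation}\label{EQ54}
\EE(f,f):=\frac12\int|\nabla f|^2dx+\frac12\int|\partial_0f|^2d\lambda_1+\frac12\sum_{j=1}^r\int(\partial_jf)^2d\lambda_0 .
\end{equation}

Suppose that $f_i=F_i(x,u)\to0$ in $L^2(m)$, and that $\nabla f_i\to\xi$ and $\partial_jf_i\to\zeta_j$ for $0\le j\le r$ in the respective $L^2$ spaces. Passing to the limit in \eqref{EQ53} gives $\xi m+\zeta_0|Du|=0$ on $G$. The two terms are mutually singular, so $\xi=0$ and $\zeta_0=0$. Now apply Lemma~\ref{LM53} to $\phi(x)F_i(x,y)$, where $\phi\in C_c^\infty(\{x_d<1\})$. The right side tends to $0$. Hence $\int\phi\zeta_j\,d\lambda_0=0$, and so $\zeta_j=0$ for all $j$. For a sequence with constant $F_i$, this argument shows that the derivatives in \eqref{EQ54} depend only on $f$. For general sequences it shows that the form is closable.

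The form is Markovian by the chain rule. Its domain lies between $C_c^\infty$ and $C_c$, and it equals $\frac12\mathbf D$ on $C_c^\infty$. So its closure $(\EE,\FF)$ is an extension. By \eqref{EQ21},
\begin{equation}\label{EQ55}
\Gamma(f)=|\nabla f|^2m+|\partial_0f|^2\lambda_1+\sum_{j=1}^r(\partial_jf)^2\lambda_0 .
\end{equation}
On $G$, the vectors $\partial_0f(x)$ lie in the range of $A(x)^{\mathsf T}$, which is a line. On $Z$ the rank is at most $r$, and the Gram matrix of $u_1,\dots,u_r$ is the identity. Thus $\rk(\EE)=r$.

Both \eqref{EQ53} and \eqref{EQ55} extend to $\FF$ by continuity. By \eqref{EQ41}, the indicator of an invariant set therefore has zero distributional derivative on $G$. Since $G$ is connected, the extension is irreducible.

For $r=\infty$, carry out the construction for every $q\geq d+1$, with $r=n$. Translate the resulting maps $u^{(q)}$ along $e_1$, so that the balls containing their supports have disjoint closures and tend to infinity. Take as domain the $C_c^1$ functions of $x$ and of finitely many $u^{(q)}(x)$. Take as energy $\frac12\int|\nabla f|^2dx$ plus the singular terms of \eqref{EQ54} for all $q$. The closability argument applies on each ball separately, and the complement of the union of the translated sets $Z$ is still open and connected. The closure is thus an irreducible extension. Its rank is at least $(d-1)q$ for every $q$, hence infinite. This completes the proof of Theorem~\ref{THM2}.

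\end{document}
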